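\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{{\mathcal F}}
\newcommand{\Gcal}{{\mathcal G}}
\newcommand{\Hcal}{{\mathcal H}}
\newcommand{\cart}{\mathbin{\square}}

\begin{document}
\title[Hamiltonian Paths in Flip Graphs of Arborescences]{Every Bipartite Flip Graph of Arborescences Has a Hamiltonian Path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Knuth asked whether the arborescences of a digraph with a fixed root can always be listed so that consecutive ones differ in a single arc. Equivalently, he asked whether their flip graph has a Hamiltonian path. We prove that it does whenever the flip graph is bipartite. This covers every digraph in which each vertex has at most two arcs to choose from.

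We also find a Hamiltonian path whenever the flip graph has a cut vertex. Consequently, the arborescences of every digraph can be listed so that consecutive ones differ in at most two arcs. Along the way, we show that every flip graph has a matching that misses at most one vertex. Knuth's question remains open for flip graphs that are 2-connected and contain a triangle.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $D$ be a finite digraph with a root that can be reached from every vertex. An \emph{arborescence} of $D$ is a spanning tree whose arcs all point toward the root. Two arborescences differ by a \emph{flip} if one is obtained from the other by exchanging a single arc, and this relation defines the \emph{flip graph} $\F(D)$. A Hamiltonian path of $\F(D)$ is called a \emph{revolving-door listing} or a \emph{pivot Gray code}.

For spanning trees of undirected graphs, Cummins showed that a listing by edge exchanges always exists, and can even be made cyclic~\cite{Cummins}. Chen claimed the same for arborescences~\cite{Chen}, but Rao and Raju found digraphs whose flip graph is a path~\cite{RR}. Their examples leave the following question, to which Knuth gave a difficulty rating of 46 out of 50.

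\begin{question}[{\cite[Exercise 7.2.1.6--102]{Knuth}}]\label{q:knuth}
Does $\F(D)$ always have a Hamiltonian path?
\end{question}

The question was recently highlighted by Behrooznia and M\"utze~\cite{BM}. Bonamy, Hoffmann, Legrand-Duchesne, and Rote answered it for tournaments~\cite{BHLR}. Liu and Wong gave efficient listings for complete digraphs, symmetric split digraphs, and symmetric proper interval digraphs rooted at the leftmost interval~\cite{LW}.

Bonamy et al.\ also examined two reasons why a flip graph can fail to have a Hamiltonian cycle. The first is a vertex of degree one. The second is parity: if all outdegrees are at most two, then $\F(D)$ is bipartite, and its color classes may have different sizes.\footnote{In~\cite{BHLR}, arborescences point away from the root, so their indegrees are our outdegrees.} They proved that these sizes differ by at most one, so counting alone does not rule out a Hamiltonian path. We show that a Hamiltonian path exists in both situations.

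\medskip
\textbf{We answer Question~\ref{q:knuth} for two classes of flip graphs.} Theorem~\ref{thm:bipartite} gives a Hamiltonian path in every triangle-free flip graph, and hence in every bipartite one. It applies to all digraphs of maximum outdegree two, such as the binary de Bruijn digraphs and the Eulerian orientations of connected 4-regular graphs. Theorem~\ref{thm:cut} gives a Hamiltonian path in every flip graph with a cut vertex, whatever the degrees.

We also prove two weaker forms of Knuth's statement for all digraphs: the flip graph has a perfect or near-perfect matching (Theorem~\ref{thm:matching}), and there is a listing that changes at most two arcs at each step (Corollary~\ref{cor:two}). We do not answer Question~\ref{q:knuth} in full.

Our rotor language and leaf moves follow the work of Ganguly and McDonough on sandpile torsors~\cite{GM}. They view a spanning tree as a configuration of rotors and exploit the \emph{consistency} of rotor moves with deletion and contraction. In particular, they lift sequences of moves from minors obtained by contracting into the root, and they use the fact that the rotor at a leaf turns freely~\cite[Section 5]{GM}. (Leaf moves also appear in work of Lov\'asz~\cite{Lovasz}.)

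For a Hamiltonian path, deletion and contraction leave a gap, because the paths lifted from the two minors need not meet. We therefore compare the minors. If an arc into the root is one of two arcs at its tail, then the flip graph of the deletion embeds in the flip graph of the contraction, and the two copies form a prism. The key observation is that \emph{what is left of the contraction is again a flip graph}, for a smaller digraph with a different root (Lemma~\ref{lem:split}). Leaf moves then supply the freedom to join the pieces.

Section~\ref{sec:background} sets up this decomposition. Section~\ref{sec:properties} treats matchings, cut vertices, and prisms. We prove the bipartite case in Section~\ref{sec:bipartite} and turn to arbitrary degrees in Section~\ref{sec:general}. One longer case of the main induction is handled in Appendix~\ref{app:two}.

\section{Background and Definitions}\label{sec:background}

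\subsection{Rotors, Forests, and Flips}

Our digraphs are finite and may have loops and parallel arcs. Paths in a digraph are directed, repeat no vertex, and may have length zero. A \emph{sink} is a vertex with no outgoing arcs, and a \emph{sink path} is a path that ends at a sink. A digraph is \emph{rooted} if a sink path starts at every vertex. An undirected graph is \emph{traceable} if it has a Hamiltonian path.

\begin{definition}
A \emph{forest} of $D$ is a choice of one outgoing arc, called a \emph{rotor}, at every non-sink vertex, such that the rotors form no directed cycle. The \emph{flip graph} $\F(D)$ has the forests as its vertices. Two forests are adjacent if they differ in exactly one rotor.
\end{definition}

Merging sinks does not change $\F(D)$. With a single sink, forests are arborescences, and we recover the setting of Question~\ref{q:knuth} after discarding the arcs that leave the root. We identify a set of forests with the subgraph that it induces.

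In a forest $T$, the rotors trace a sink path from each vertex $v$. We say that $v$ \emph{leads to} every vertex of this path, including $v$ itself. A \emph{leaf} is a non-sink vertex that no rotor enters. For an arc $g\notin T$ from $v$ to $z$, let $T^g$ be the result of replacing the rotor at $v$ by $g$. This is a forest exactly when $z$ does not lead to $v$ in $T$, and we then call $g$ \emph{available}. An unused arc is always available if it enters a sink, or if it leaves a leaf and is not a loop.

The \emph{face} of a sink path $Q$ is the set of forests that contain $Q$.

\begin{lemma}\label{lem:basic}
If $D$ is rooted, then every face is nonempty and $\F(D)$ is connected.
\end{lemma}
\begin{proof}
Start with the sinks and the path $Q$. As long as some vertex has not been reached, there is an arc from an unreached vertex to a reached one, and we add it as a rotor. This produces a forest containing $Q$.

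To move from $T$ to $T'$, give the vertices their rotors from $T'$ in order of increasing distance to the sinks in $T'$. Each new rotor is available when its turn comes.
\end{proof}

In particular, a digraph is rooted if and only if it has a forest.

\begin{example}[\cite{RR}]
Take the vertices $0,1,\dots,m+1$, with arcs from $i$ to $i-1$ and $i+1$ for $1\le i\le m$. In any forest, an initial segment of the rotors points down and the rest point up. Thus the flip graph is a path with $m+1$ vertices. We therefore cannot prescribe an end of a Hamiltonian path arbitrarily.
\end{example}

\subsection{Deletion, Contraction, and Rerooting}

Let $g$ be an arc from $v$ to $z$. If $v$ has another outgoing arc, we write $D\setminus g$ for the \emph{deletion} of $g$. If $z\ne v$, the \emph{contraction} $D/g$ is obtained by removing all arcs that leave $v$ and then identifying $v$ with $z$. The following consistency property is immediate from the definitions.

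\begin{lemma}\label{lem:consistent}
The forests of $D$ that avoid $g$ induce $\F(D\setminus g)$. The forests that contain $g$ induce a copy of $\F(D/g)$.
\end{lemma}

A rooted digraph is \emph{reduced} if it has no loops and no vertices of outdegree one. We can reduce any rooted digraph by repeatedly deleting loops and contracting the only arc that leaves a vertex. This preserves the flip graph. Each sink path becomes a sink path with the same face, and in every forest, each vertex leads to the same sink as its image.

Let $\mu(D)$ be the number of vertices of outdegree at least two. We call $D$ \emph{binary} if all of its outdegrees are at most two. Reduction does not increase $\mu$, and it keeps a binary digraph binary.

\begin{definition}
A \emph{pointed digraph} $(D,a,b,w)$ consists of a rooted digraph $D$ with exactly two sinks $a$ and $b$, together with a vertex $w$. We write $\F_a$ and $\F_b$ for the sets of forests in which $w$ leads to $a$ and to $b$, respectively. We write $D^+$ for the digraph obtained by adding an arc $bw$ from $b$ to $w$.
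\end{definition}

Giving a rotor to a sink is a standard device in rotor-routing; see~\cite{Holroyd} and~\cite[Appendix A]{GM}. Here it shows that both parts of $\F(D)$ are flip graphs.

\begin{lemma}\label{lem:reroot}
Let $(D,a,b,w)$ be a pointed digraph with $\F_a\neq\emptyset$.
\begin{enumerate}
\item The digraph $D^+$ is rooted, $\mu(D^+)=\mu(D)$, and adding the arc $bw$ is an isomorphism from $\F_a$ to $\F(D^+)$. In particular, $\F_a$ is connected.
\item Let $P$ be a path from $w$ to $b$ in $D$. Some sink path of $D^+$ contains all arcs of $P$ but one. Every forest in $\F_a$ that contains all arcs of $P$ but one is adjacent to a forest containing $P$.
\end{enumerate}
\end{lemma}
\begin{proof}
Adding $bw$ to a forest of $D$ creates a cycle exactly when $w$ leads to $b$. This gives (1).

For (2), take a path from $w$ to $a$. Let $t$ be its last vertex on $P$, and let $L$ be its portion from $t$ to $a$. Since $t\ne b$, we can divide $P$ into a path $P_1$ from $w$ to $t$, an arc $g$, and a path $P_2$ ending at $b$. The concatenation of $P_2$, $bw$, $P_1$, and $L$ is the required sink path. Finally, if a forest misses just one arc of $P$, then the head of that arc leads to $b$ along $P$, so the arc is available.
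\end{proof}

We will identify $\F_a$ with $\F(D^+)$. The lemma applies equally to $\F_b$, with the two sinks exchanged.

\begin{definition}\label{def:split}
Let $D$ be rooted, and let $e$ be an arc from a vertex $u$ to a sink. Form $D_u$ by merging the sinks of $D$ into one sink $s$ and removing all arcs that leave $u$. For a forest $x$ of $D_u$ and an arc $g$ leaving $u$ in $D$, write $(x,g)$ for $x\cup\{g\}$.

Suppose that $f\neq e$ is an arc from $u$ to $z$. The \emph{split} of $D$ along $(e,f)$ is the partition of $\F(D_u)$ into
\[X=\{x\mid z\text{ leads to }s\text{ in }x\}\qquad\text{and}\qquad Y=\{x\mid z\text{ leads to }u\text{ in }x\}.\]
\end{definition}

Note that $\F(D_u)=\F(D/e)$. The \emph{prism} over a graph $G$ is the Cartesian product $G\cart K_2$, and its \emph{rungs} are the edges joining the two copies of a vertex.

\begin{lemma}\label{lem:split}
In this setting, the forests of $D$ that contain $e$ or $f$ are partitioned into
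\[X\times\{e,f\}\qquad\text{and}\qquad Y\times\{e\}.\]
The first set induces the prism over $X$. Each of $X$ and $Y$ is either empty or the flip graph of a rooted digraph $D'$ with fewer arcs than $D$ and $\mu(D')=\mu(D)-1$. If $D$ is binary, then so is $D'$.
\end{lemma}
\begin{proof}
The configuration $(x,e)$ is always a forest, while $(x,f)$ is a forest exactly when $x\in X$. The rest is Lemma~\ref{lem:reroot}(1) for the pointed digraph $(D_u,u,s,z)$.
\end{proof}

When $D$ is binary, these two sets contain all the forests, and $X\times\{f\}=\F(D\setminus e)$.

\section{Useful Properties of Flip Graphs}\label{sec:properties}

We begin with a consequence of the split that holds for all degrees.

\begin{theorem}\label{thm:matching}
Let $D$ be rooted, and let $Q$ be a sink path. If $|\F(D)|$ is even, then $\F(D)$ has a perfect matching. Otherwise, it has a matching that misses exactly one forest, and this forest can be chosen to contain $Q$.
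\end{theorem}
\begin{proof}
We use induction on the number of arcs, the case of no arcs being trivial. A path of length zero imposes no condition, so we may assume that $Q$ has a last arc $e$, with tail $u$. Let $Z$ be the set of forests that avoid $e$. It is empty or the flip graph of $D\setminus e$.

If $|Z|$ is even, match $Z$ perfectly. The remaining forests form $\F(D_u)\times\{e\}$, and we apply induction to $D_u$ and its sink path $Q\setminus e$.

If $|Z|$ is odd, then some arc $f\ne e$ leaving $u$ lies in an odd number of forests. Split along $(e,f)$, so that $|X|$ is odd. The number of forests avoiding both $e$ and $f$ is even, so these forests have a perfect matching by induction. Match $X\times\{e,f\}$ by its rungs. If $Y$ is nonempty, apply induction to $Y=\F(D_u^+)$ and the sink path $Q\setminus e$.
\end{proof}

Suppose that $D$ is binary, and mark one arc at each vertex of outdegree two. Every flip changes the parity of the number of marked rotors, so $\F(D)$ is bipartite. The assertions about sizes in the next corollary are due to Bonamy et al.~\cite{BHLR}, who used determinants. We also need the assertion about faces.

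\begin{corollary}\label{cor:major}
Let $D$ be rooted and binary. If $|\F(D)|$ is even, then the color classes have equal size. If $|\F(D)|$ is odd, then one class is larger by one, and every face meets this class.
\end{corollary}

In the odd case, we call the forests in the larger class \emph{major}. Both ends of any Hamiltonian path are major.

Next, we consider cut vertices. Two arcs that are available in $T$ \emph{conflict} if they have different tails and making both flips creates a cycle.

\begin{lemma}\label{lem:conflict}
Let $T$ be a forest of $D$.
\begin{enumerate}
\item If two available arcs conflict, then in $T$ the head of each leads to the tail of the other, and neither tail leads to the other tail.
\item If $T$ is a cut vertex of $\F(D)$, then the available arcs can be partitioned into two nonempty classes such that any two arcs from different classes conflict.
\end{enumerate}
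\end{lemma}
\begin{proof}
A cycle created by two available arcs must use both of them, and its other arcs belong to $T$. So each head leads to the other tail. If one tail led to the other, then some head would lead to its own tail, contrary to availability. This proves (1).

If distinct available arcs $g$ and $g'$ do not conflict, then $T^g$ and $T^{g'}$ are adjacent or have a common neighbor other than $T$. Every component of $\F(D)-T$ contains a neighbor of $T$. For (2), fix one component, and let the first class consist of the arcs $g$ for which $T^g$ lies in it.
\end{proof}

A sink path $Q$ of positive length is \emph{maximal} if every arc entering its first vertex has its tail on $Q$. Any sink path of positive length can be extended backward to a maximal one.

\begin{lemma}\label{lem:noncut}
Let $D$ be rooted. A forest $T$ is not a cut vertex of $\F(D)$ if either of the following holds.
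\begin{enumerate}
\item Some arc into a sink is not in $T$.
\item $T$ contains a maximal sink path whose first vertex has two outgoing arcs that are not loops.
\end{enumerate}
Moreover, every face contains a forest that is not a cut vertex.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:conflict}, it is enough to find an available arc that conflicts with no other. An unused arc into a sink has this property.

For (2), let $Q$ be the path and $\ell$ its first vertex. By maximality, $\ell$ is a leaf, so some arc leaving $\ell$ is available. An arc conflicting with it would have head $\ell$. Its tail would then lie on $Q$, so it would not be available.

For the last assertion, reduce $D$. If no arcs remain, there is only one forest. Otherwise, every face contains the face of a maximal sink path, and (2) applies.
\end{proof}

Cut vertices matter because they are the only exception in the following lemma. Its case $x\ne y$ is the ladder lemma of~\cite{BHLR}.

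\begin{lemma}\label{lem:prism}
Let $x$ and $y$ be vertices of a traceable bipartite graph $G$. Suppose that $x\ne y$, or that $x$ is not a cut vertex. Then the prism on $V(G)\times\{0,1\}$ has a Hamiltonian path that starts at $(x,0)$ and ends at a copy of $y$. This copy is $(y,1)$ if $x$ and $y$ have the same color, and $(y,0)$ otherwise.
\end{lemma}
\begin{proof}
The prism is bipartite and has even order, so the ends of a Hamiltonian path have opposite colors. Thus it is enough to end at some copy of $y$.

Let $v_1,\dots,v_N$ be a Hamiltonian path of $G$. The \emph{left detour} at $v_i$ runs from one copy of $v_i$ along this path to $v_1$, crosses the rung there, and returns to the other copy of $v_i$. The \emph{right detour} does the same with $v_N$.

If $x\neq y$, we may assume that $x=v_i$ and $y=v_j$ with $i<j$. Take the left detour at $v_i$, cross the rungs at $v_{i+1},\dots,v_{j-1}$ in turn, and take the right detour at $v_j$.

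Now let $x=y=v_i$. If $i\in\{1,N\}$, a single detour works. Otherwise, since $G-x$ is connected, there is an edge $v_pv_q$ with $p<i<q$. The cycle $v_p,\dots,v_q$ has even length, so its prism has a Hamiltonian cycle that uses every rung. Replace the rung at $v_p$ by the left detour and the rung at $v_q$ by the right detour. Then remove the rung at $x$.
\end{proof}

\section{Bipartite Flip Graphs are Traceable}\label{sec:bipartite}

The goal of this section is the following result.

\begin{theorem}\label{thm:bipartite}
Let $D$ be a rooted digraph. If $\F(D)$ has no triangle, then it has a Hamiltonian path. In particular, this holds when $\F(D)$ is bipartite, and when every outdegree of $D$ is at most two.
\end{theorem}

To pass from $Y$ into the prism over $X$, we need some control over one end of the path. We therefore prove a stronger statement, and deduce Theorem~\ref{thm:bipartite} at the end of the section.

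\begin{theorem}\label{thm:pointed}
Let $(D,a,b,w)$ be a binary pointed digraph with $\F_b\ne\emptyset$.
\begin{enumerate}
\item $\F(D)$ has a Hamiltonian path with an end in $\F_b$.
\item If $\F_a\ne\emptyset$, then $\F_a$ has a Hamiltonian path with an end adjacent to a forest in $\F_b$.
\end{enumerate}
\end{theorem}

The proof is by induction on $\mu(D)$, and it has four stages.
\begin{description}
\item[Step 1] We join a Hamiltonian path of $Y$ to the prism over $X$. This lets us end above almost any vertex of $X$, but parity decides the rotor at $u$.
\item[Step 2] When the number of forests is odd, Corollary~\ref{cor:major} resolves the parity problem, and we can end in any face.
\item[Step 3] We prove part (1). Usually there are two adjacent acceptable ends, so parity is harmless. The exceptions reduce to Step 2.
\item[Step 4] We prove part (2) in a similar way, using part (1).
\end{description}

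If $\mu(D)=0$, there is only one forest and the theorem is trivial. Fix $n\geq1$. We make the following assumption until the proof of Theorem~\ref{thm:pointed} is complete.

\medskip
\noindent\textbf{Inductive Assumption:} Theorem~\ref{thm:pointed} holds whenever $\mu(D)<n$.
\medskip

This implies that $\F(D)$ is traceable for every rooted binary $D$ with $\mu(D)<n$. Indeed, we can merge the sinks into $b$, add an isolated sink $a$, and take $w=b$.

\begin{lemma}\label{lem:attach}
Let $D$ be rooted and binary with $\mu(D)\le n$, and consider a split along $(e,f)$ with $X\ne\emptyset$. There is some $x\in X$ with the following property. For every $y\in X$, unless $y=x$ and $x$ is a cut vertex of $X$, there is a Hamiltonian path of $\F(D)$ that ends at $(y,f)$ if $y$ has the color of $x$, and at $(y,e)$ otherwise. If $Y\ne\emptyset$, this path starts in $Y\times\{e\}$.

In particular, if $y$ and $y'$ are adjacent in $X$ and neither is a cut vertex of $X$, then some Hamiltonian path of $\F(D)$ ends at $(y,f)$ or $(y',f)$.
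\end{lemma}
\begin{proof}
If $Y\neq\emptyset$, apply Theorem~\ref{thm:pointed}(2) to $(D_u,u,s,z)$. We obtain a Hamiltonian path of $Y\times\{e\}$ whose last vertex is adjacent to $(x,e)$ for some $x\in X$. If $Y=\emptyset$, choose any $x\in X$. Since $X$ is traceable and bipartite, Lemma~\ref{lem:prism} continues the path from $(x,e)$ through the prism. For the last assertion, one of $y$ and $y'$ has the color of $x$.
\end{proof}

\begin{prop}\label{prop:odd}
Let $D$ be rooted and binary with $\mu(D)\le n$, and suppose that $|\F(D)|$ is odd. For every sink path $Q$, some Hamiltonian path of $\F(D)$ ends in the face of $Q$.
\end{prop}
\begin{proof}
We use a separate induction on $\mu(D)$, the case $\mu(D)=0$ being trivial. We may assume that $D$ is reduced, that it has a single sink, and that $Q$ is maximal. If some arc lies in no forest, we delete it and apply induction. So we may also assume that every arc lies in a forest. Then no arc lies in all forests, and hence at least two arcs enter the sink.

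Choose an arc $e\notin Q$ into the sink. Let $u$ be its tail, let $f$ be the other arc leaving $u$, and split along $(e,f)$. Then $X\neq\emptyset$, and $|Y|=|\F(D)|-2|X|$ is odd.

Let $P$ be any path from $z$ to $s$ in $D_u$. Apply the inner induction to $Y=\F(D_u^+)$ and the sink path given by Lemma~\ref{lem:reroot}(2). This yields a Hamiltonian path of $Y\times\{e\}$ whose last vertex is adjacent to some $(x,e)$, where $x\in X$ contains $P$. That last vertex is major in $Y$. The color classes of the prism have equal size, so it is also major in $\F(D)$. Hence $(x,f)$ is major.

By Lemma~\ref{lem:prism}, we can complete the path so that it ends at any major forest $(y,g)$ of the prism, provided that $y\ne x$ or $y$ is not a cut vertex of $X$. It remains to find such a forest containing $Q$.

\medskip
\textbf{Case 1:} The first vertex of $Q$ is not $u$.
\medskip

Take any $P$. If $u$ lies on $Q$, then $f\in Q$, and Corollary~\ref{cor:major} gives a major forest $(y,f)$ containing $Q$. If $u$ does not lie on $Q$, extend $Q$ to a forest $(y,f)$ of $D\setminus e$. Then $(y,e)$ also contains $Q$, and one of these two forests is major. In either situation, Lemma~\ref{lem:noncut}(2) applied to $D\setminus e$ shows that $y$ is not a cut vertex of $X$.

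\medskip
\textbf{Case 2:} The path $Q$ consists of $f$ followed by a path $P_0$ from $z$ to $s$.
\medskip

If $D_u$ has a path from $z$ to $s$ other than $P_0$, choose it as $P$. Then $x$ does not contain $P_0$. Corollary~\ref{cor:major} gives a major forest $(y,f)$ containing $Q$, and necessarily $y\ne x$.

Otherwise, the face of $Q$ is all of $X\times\{f\}$. We are done unless $x$ is a cut vertex of $X$ and is the only vertex of its color in $X$. Since $X$ is traceable, it would then be a path on three vertices with $x$ in the middle. Exactly one of the three forests in $X\times\{f\}$ would be major. The color classes of the complement $\F(D_u)\times\{e\}$ would then differ in size by two, contradicting Corollary~\ref{cor:major}.
\end{proof}

For a reduced binary pointed digraph with $\F_b\neq\emptyset$, a \emph{gate} is the tail of an arc into $a$. A gate is \emph{unavoidable} if it lies on every path from $w$ to $b$. Exactly one arc leaving an unavoidable gate enters $a$, and every forest in $\F_b$ contains the other arc. To \emph{split at a gate} is to split along $(e,f)$, where $e$ goes from the gate to $a$ and $f$ is its other arc.

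\begin{proof}[Proof of Theorem~\ref{thm:pointed}(1)]
We may assume that $D$ is reduced and $\mu(D)=n$. An arc that lies in no forest can be deleted, which lowers $\mu$. So we may assume that $X\ne\emptyset$ in every split. Lemma~\ref{lem:attach} then shows that $\F(D)$ is traceable, and we are done if $\F_a=\emptyset$. Assume that $\F_a\neq\emptyset$, so that there is at least one gate.

\medskip
\textbf{Case 1:} Some path $P$ from $w$ to $b$ avoids a gate $u$.
\medskip

Split at $u$. By Lemma~\ref{lem:noncut} for $D\setminus e$, there is a forest $(y,f)$ containing $P$ such that $y$ is not a cut vertex of $X$. Both $(y,e)$ and $(y,f)$ lie in $\F_b$, and Lemma~\ref{lem:attach} gives a Hamiltonian path ending at one of them.

\medskip
In the remaining cases, all gates are unavoidable. Fix a path $P$ from $w$ to $b$.

\medskip
\textbf{Case 2:} The set $\F_b$ consists of one forest $T$.
\medskip

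If $|\F(D)|$ is odd, apply Proposition~\ref{prop:odd} to $D$ and $P$. Otherwise $|\F_a|$ is odd, and we apply the proposition to $D^+$ and the sink path from Lemma~\ref{lem:reroot}(2). This gives a Hamiltonian path of $\F_a$ ending at a neighbor of $T$, to which we append $T$.

\medskip
\textbf{Case 3:} We have $|\F_b|\ge2$, and there are distinct gates $u$ and $u'$.
\medskip

Split at $u$. Since $\F_b$ is connected, it contains adjacent forests $(y,f)$ and $(y',f)$. Neither uses the arc from $u'$ to $a$. By Lemma~\ref{lem:noncut}(1) for $D\setminus e$, neither $y$ nor $y'$ is a cut vertex of $X$. Now apply Lemma~\ref{lem:attach}.

\medskip
\textbf{Case 4:} There is exactly one gate $u$.
\medskip

Split at $u$. Since $e$ is the only arc into $a$, we have $\F_b=X\times\{f\}$. Lemma~\ref{lem:attach} finishes the proof unless its vertex $x$ is a cut vertex and the only vertex of its color in $X$. So assume that $X$ is a path on three vertices. If $|\F(D)|$ is odd, apply Proposition~\ref{prop:odd} to $D$ and $P$.

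Otherwise, $|Y|$ is even and $|\F(D_u)|$ is odd. Apply Proposition~\ref{prop:odd} to $D_u$ and a path from $z$ to $s$. We obtain a Hamiltonian path of $\F(D_u)$ ending at some $y\in X$, which is major in $\F(D_u)$. By Corollary~\ref{cor:major}, the two colors occur equally often in $Y$, so $y$ is an end of the path $X$. Traverse $\F(D_u)\times\{e\}$ to $(y,e)$, flip to $(y,f)$, and follow $X\times\{f\}$ to its other end.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pointed}(2)]
Again we may assume that $D$ is reduced and $\mu(D)=n$. There is at least one gate. All splits in this proof are splits of $D^+$, whose flip graph is $\F_a$.

\medskip
\textbf{Case 1:} Some path $P$ from $w$ to $b$ avoids a gate $u$.
\medskip

Split at $u$. If $X=\emptyset$, then no forest in $\F_a$ contains $f$. The pointed digraph $(D\setminus f,a,b,w)$ has the same set $\F_a$ and still contains $P$, so we are done by induction.

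If $X\ne\emptyset$, apply Lemma~\ref{lem:reroot}(2) to $(D\setminus e,a,b,w)$ and $P$. By Lemma~\ref{lem:noncut}, the face of the resulting sink path of $D^+\setminus e$ contains a forest $(y,f)$ for which $y$ is not a cut vertex of $X$. Since $u$ is not on $P$, both $(y,e)$ and $(y,f)$ contain all arcs of $P$ but one. Hence both have a neighbor in $\F_b$, and Lemma~\ref{lem:attach} applies.

\medskip
In the remaining cases, all gates are unavoidable. Fix a path $P$ from $w$ to $b$, and list the gates as $u_1,\dots,u_k$ in their order along $P$. Let $e_i$ be the arc from $u_i$ to $a$, and let $f_i$ be the other arc leaving $u_i$, with head $z_i$. Then
\begin{equation}\label{eq:gates}
T\in\F_a\quad\Longleftrightarrow\quad T\text{ contains at least one of }e_1,\dots,e_k.
\end{equation}
Put $C_i=\{T^{e_i}\mid T\in\F_b\}$. This is a copy of the connected graph $\F_b$ inside $\F_a$, and each of its members has a neighbor in $\F_b$.

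\medskip
\textbf{Case 2:} We have $|\F_b|=1$.
\medskip

Take the Hamiltonian path from part (1) and remove its end in $\F_b$.

\medskip
\textbf{Case 3:} We have $k=1$.
\medskip

By~\eqref{eq:gates}, $\F_a$ is the flip graph of $D/e_1$. The portion of $P$ after $u_1$ is a path from $z_1$ to $b$, so part (1) applies to $(D/e_1,a,b,z_1)$. It gives a Hamiltonian path of $\F_a$ ending at a forest $T$ in which $z_1$ leads to $b$. Then $f_1$ is available, and $T^{f_1}\in\F_b$.

\medskip
\textbf{Case 4:} We have $k\ge3$ and $|\F_b|\ge2$.
\medskip

Split at $u_1$. The set $C_2$ contains adjacent forests $(y,f_1)$ and $(y',f_1)$, and neither uses $e_3$. By Lemma~\ref{lem:noncut}(1), neither $y$ nor $y'$ is a cut vertex of $X$. Lemma~\ref{lem:attach} gives a Hamiltonian path of $\F_a$ ending in $C_2$.

\medskip
\textbf{Case 5:} We have $k=2$ and $|\F_b|\ge2$.
\medskip

This case is Lemma~\ref{lem:twogates} in Appendix~\ref{app:two}. With it, the induction is complete.
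\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bipartite}]
Delete all arcs that lie in no forest. This does not change $\F(D)$. By Theorem~\ref{thm:pointed}, it suffices to show that the remaining digraph is binary.

Suppose that three arcs leave a vertex $v$. Each of them lies in a forest, so each of their heads has a sink path avoiding $v$. Grow a forest as in Lemma~\ref{lem:basic}, postponing $v$ until all vertices with a sink path avoiding $v$ have been reached. In this forest, none of the three heads leads to $v$. Any of the three arcs can therefore serve as the rotor at $v$, which gives a triangle in $\F(D)$.
\end{proof}

\begin{remark}
Duplicating an arc preserves the existence of a Hamiltonian path in the flip graph~\cite{BHLR}. Hence Question~\ref{q:knuth} also has a positive answer whenever each vertex has at most two distinct out-neighbors, with arbitrary arc multiplicities.
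\end{remark}

\section{Extension to Arbitrary Degrees}\label{sec:general}

We now allow arbitrary outdegrees. This section does not use Section~\ref{sec:bipartite}.

\subsection{Flip Graphs with a Cut Vertex}

Bonamy et al.\ characterized the arborescences of degree one in the flip graph~\cite{BHLR}. A cut vertex also determines the shape of the digraph, closely enough that we can construct a Hamiltonian path directly.

\begin{theorem}\label{thm:cut}
Let $D$ be a rooted digraph. If $\F(D)$ has a cut vertex, then it has a Hamiltonian path.
\end{theorem}
\begin{proof}
We first show that a cut vertex $T$ consists of two paths. We then write $\F(D)$ as a union of two parts that share only $T$, and find a Hamiltonian path of each part starting at $T$.

Merge the sinks into one sink $s$, delete the arcs that lie in no forest, and reduce. Now every arc lies in some forest, and no arc lies in all forests.

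\medskip
\textbf{Step 1:} The shape of $T$.
\medskip

Let $\Phi_1$ and $\Phi_2$ be the classes of available arcs from Lemma~\ref{lem:conflict}. If the tail of one available arc leads to the tail of another, then the two arcs are in the same class. Every leaf is the tail of an available arc, so each leaf is associated with exactly one class. Moreover, each class is associated with some leaf.

If $\ell$ is a leaf associated with one class, then the head of every arc in the other class leads to $\ell$, and hence equals $\ell$. Thus $T$ has exactly two leaves $\ell_1$ and $\ell_2$, where $\ell_i$ is associated with $\Phi_i$. All arcs of $\Phi_1$ enter $\ell_2$, and all arcs of $\Phi_2$ enter $\ell_1$.

In particular, no arc into $s$ is available, so all arcs into $s$ belong to $T$. There are at least two of them, since no arc lies in all forests. It follows that $T$ consists of two paths
\[\ell_1=p_k,\dots,p_1,s\qquad\text{and}\qquad \ell_2=q_l,\dots,q_1,s\]
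that meet only at $s$. Put $p_{k+1}=\ell_2$. An arc outside $T$ that leaves $p_i$, where $i\le k$, either is available or has a head that leads to $p_i$. In both situations, it enters some $p_j$ with $i<j\le k+1$. At least one such arc leaves each of $p_1,\dots,p_k$. The symmetric statements hold for the other path.

\medskip
\textbf{Step 2:} The two parts of $\F(D)$.
\medskip

Suppose that a forest differs from $T$ at one of $p_1,\dots,p_k$, and let $p_i$ be the one of largest index. Each of $p_{i+1},\dots,p_k$ leads to $p_i$, so the rotor at $p_i$ must enter $\ell_2$. Hence $\ell_1$ leads to $\ell_2$. Similarly, if a forest differs from $T$ at some $q_i$, then $\ell_2$ leads to $\ell_1$. No forest can do both.

Let $L$ be the set of forests that agree with $T$ at $q_1,\dots,q_l$, and let $L'$ be the set of those that agree with $T$ at $p_1,\dots,p_k$. Then $L\cup L'=\F(D)$ and $L\cap L'=\{T\}$. By symmetry, it suffices to find a Hamiltonian path of $L$ starting at $T$.

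\medskip
\textbf{Step 3:} Traversing $L$.
\medskip

For $1\le i\le k$, let $M_i$ consist of the forests in $L$ that agree with $T$ at $p_1,\dots,p_{i-1}$ but not at $p_i$. Put $M_{k+1}=\{T\}$. We show by downward induction on $i$ that $M_i\neq\emptyset$, and that some path lists exactly the forests of $M_{k+1},M_k,\dots,M_i$, with these sets appearing in this order. This is clear for $i=k+1$.

Let $S_1,\dots,S_N$ be such a path for $i+1$, and let $J_t$ be the set of arcs leaving $p_i$ that are available in $S_t$. Suppose that $S_t\in M_m$ and $j>i$. If $j<m$, then $p_j$ leads to $p_i$. If $j\ge m$, then the path from $p_j$ stays within $\{p_m,\dots,p_{k+1}\}$ until it reaches $p_{k+1}$, and then follows $T$ to $s$. Thus an arc from $p_i$ to $p_j$ is in $J_t$ exactly when $j\ge m$. It follows that
\[J_1\subseteq J_2\subseteq\dots\subseteq J_N\qquad\text{and}\qquad J_N\ne\emptyset.\]

In any forest of $M_i$, the rotor at $p_i$ can be flipped back to its position in $T$. Hence $M_i$ is partitioned into the cliques $\{S_t^g\mid g\in J_t\}$. Start in the first nonempty clique and traverse it. If this ends at $S_t^g$ with $t<N$, move to $S_{t+1}^g$, traverse its clique, and repeat. We obtain a Hamiltonian path of $M_i$ that ends at a neighbor of $S_N$. Appending its reverse to $S_1,\dots,S_N$ completes the induction, and the case $i=1$ is the required path of $L$.
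\end{proof}

\subsection{Listings for All Digraphs}

The vertices of any connected graph can be ordered so that consecutive ones are at distance at most three (see~\cite{Mutze}). For flip graphs, we can lower this bound to two.

\begin{corollary}\label{cor:two}
The arborescences of any digraph with a fixed root can be listed, each exactly once, so that consecutive ones are at most two flips apart.
\end{corollary}
\begin{proof}
This is clear if there are at most two arborescences. If the flip graph has a cut vertex, apply Theorem~\ref{thm:cut}. Otherwise, apply Fleischner's theorem that the square of every 2-connected graph has a Hamiltonian cycle~\cite{Fleischner}.
\end{proof}

By Theorems~\ref{thm:bipartite} and~\ref{thm:cut}, what remains of Knuth's problem is the following.

\begin{question}
Is $\F(D)$ traceable whenever it is 2-connected and contains a triangle?
\end{question}

When $u$ has a third outgoing arc, the split leaves the additional piece $\F(D\setminus\{e,f\})$. Continuing our induction would seem to require control over both ends of a Hamiltonian path, whereas Theorem~\ref{thm:pointed} controls only one.

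\appendix
\section{Case 5 of Theorem~\ref{thm:pointed}(2)}\label{app:two}

With exactly two gates, there is no third arc into $a$ to exclude cut vertices. We use a product structure instead. Throughout this appendix, we keep the inductive assumption and the notation from the proof of Theorem~\ref{thm:pointed}(2).

\begin{lemma}\label{lem:twogates}
Suppose that $D$ is reduced, that its only gates $u_1$ and $u_2$ are unavoidable, and that $|\F_b|\ge2$. Then $\F_a$ has a Hamiltonian path with an end adjacent to a forest in $\F_b$.
\end{lemma}
\begin{proof}
Let $(X_i,Y_i)$ be the split of $D^+$ at $u_i$. By~\eqref{eq:gates}, the set $X_1\times\{f_1\}$ consists of the forests of $D$ containing $f_1$ and $e_2$, and it includes $C_2$. Likewise, $X_2\times\{f_2\}$ consists of the forests containing $e_1$ and $f_2$, and it includes $C_1$. In particular,
\[X_2\cong\F(D'),\qquad\text{where }D'=(D\setminus e_2)/e_1.\]
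Each of $C_1$ and $C_2$ contains a pair of adjacent forests.

Let $V_1$ be the set of vertices that can be reached from $z_1$ by a path of $D$ containing no gate. (This set is empty if $z_1=u_2$.) It does not contain $a$. It does not contain $b$ either, since otherwise we could follow $P$ to $z_1$ and continue to $b$ without visiting $u_2$. Let $V_2$ be the set of non-sink vertices outside $V_1\cup\{u_1,u_2\}$. Every arc with its tail in $V_1$ has its head in $V_1\cup\{u_1,u_2\}$. Thus a directed cycle containing no gate lies within $V_1$ or within $V_2$.

Let $\Gcal_i$ be the flip graph obtained by keeping only the arcs with tails in $V_i$, so that all other vertices become sinks. In each forest of $\Gcal_1$, the vertex $z_1$ leads to $u_1$ or to $u_2$. Let $\Hcal\subseteq\Gcal_1$ consist of the forests in which it leads to $u_2$. The forests of $D$ containing $e_1$ and $e_2$ form a copy of $\Gcal_1\cart\Gcal_2$, and $f_1$ is available in such a forest exactly when its first coordinate is in $\Hcal$. Therefore
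\[X_1\cong\Hcal\cart\Gcal_2.\]
Since $X_1$ is nonempty and connected, so are both factors. The following four cases cover all possibilities.

\medskip
\textbf{Case A:} No arc goes from $V_1$ to $u_1$.
\medskip

Here $\Hcal=\Gcal_1$, so the prism $X_1\times\{e_1,f_1\}$ consists of all forests containing $e_2$. The rest of $\F_a$ is $X_2\times\{f_2\}$. Apply Theorem~\ref{thm:pointed}(1) to $(D',a,b,z_2)$. It gives a Hamiltonian path of $X_2\times\{f_2\}$ that starts at a forest $T$ in which $z_2$ leads to $b$. In $T$, the vertex $z_1$ leads to $u_2$ and then to $b$. So $f_1$ is available, and $T^{f_1}\in\F_b$.

At the other end of this path, flip the rotor at $u_2$ to $e_2$. This enters the prism over $X_1$. Since $X_1$ is traceable, its prism is a single edge or has a Hamiltonian cycle. We can therefore traverse it from the point of entry.

\medskip
\textbf{Case B:} We have $V_2=\emptyset$.
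\medskip

The portion of $P$ from $z_2$ to $b$ contains no gate. As $b\notin V_1$, it follows that $z_2\notin V_1$, and hence $z_2=b$. So both arcs leaving $u_2$ enter sinks of $D$, and the prism $X_2\times\{e_2,f_2\}$ consists of all forests containing $e_1$. The remaining forests of $\F_a$ contain $f_1$ and $e_2$, and flipping to $f_2$ takes each of them into $\F_b$. Thus $Y_2\times\{e_2\}=C_2$. Lemma~\ref{lem:attach} gives a Hamiltonian path of $\F_a$ that starts in this nonempty set.

\medskip
\textbf{Case C:} We have $V_2\ne\emptyset$ and $|\Hcal|\ge2$.
\medskip

Any forest of $\Gcal_2$ has a leaf. Since $D$ is reduced, the rotor at this leaf can be flipped, so $|\Gcal_2|\ge2$. A Cartesian product of two connected graphs, each with at least two vertices, has no cut vertex. Hence $X_1$ has no cut vertex, and we apply Lemma~\ref{lem:attach} at $u_1$ to two adjacent forests of $C_2$.

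\medskip
\textbf{Case D:} We have $|\Hcal|=1$, and some arc $g$ goes from $V_1$ to $u_1$.
\medskip

Let $H$ be the unique forest in $\Hcal$. Its path from $z_1$ to $u_2$ contains all of $V_1$. Otherwise, some leaf would lie off this path, and flipping its rotor would give a second member of $\Hcal$. It follows that $g\notin H$.

Every forest in $\F_b$ contains $f_1$, so its rotors on $V_1$ form a member of $\Hcal$, which must be $H$. Thus no forest in $C_1$ contains $g$. In $D'$, the arc $g$ enters the sink $a$. By Lemma~\ref{lem:noncut}(1), no member of $C_1$ corresponds to a cut vertex of $X_2\cong\F(D')$. We finish by applying Lemma~\ref{lem:attach} at $u_2$ to two adjacent forests of $C_1$.
\end{proof}

\end{document}
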